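\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\re}{Re}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\en}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title[Random quotients with property (T) at low density]{Random quotients of hyperbolic groups \\ with property (T) at arbitrarily low density}
\author{Claude}
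\date{Autonomous unpublished manuscript}

\begin{abstract}
For every nonelementary hyperbolic group and every $\epsilon>0$, we find a word metric in which random quotients have property (T) at all densities above $\epsilon$. Consequently, no positive density guarantees cubulation for all metrics, even on a free group or a surface group. Quantitatively, any given metric can be distorted by a factor of at most $\lambda$ so that the threshold for property (T) falls below $1/(2\sqrt\lambda)$. For free groups, the order $1/\sqrt\lambda$ is optimal. The proof uses harmonic cocycles and random walks on expanders.
\end{abstract}

\maketitle

\section{Introduction}

In Gromov's density model \cite{Gro93}, one forms a quotient of a free group by killing $N^d$ random words out of the $N$ words of a given large length. The quotient is infinite and hyperbolic when $d<\frac12$. Ollivier proved that this critical density is universal: it equals $\frac12$ for every nonelementary torsion-free hyperbolic group and every word metric \cite{Oll04}.

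A second transition separates cubulation from Kazhdan's property (T). In Gromov's model, random groups are cubulated when $d<\frac16$, by Ollivier and Wise \cite{OW11}. They have property (T) when $d>\frac13$, by \.Zuk \cite{Zuk03} and Kotowski--Kotowski \cite{KK13}. Oppenheim recently lowered $\frac13$ to $\frac14$ \cite{Opp26}, matching the lower bound in Ashcroft's preprint \cite{Ash22b}. For quotients of a general hyperbolic group, Ashcroft obtained property (T) above density $\frac13$ \cite{Ash22a}.

Futer and Wise \cite{FW} proved that random quotients of a cubulated hyperbolic group remain cubulated at low density. Their density bound is inversely proportional to a constant $\lambda$ that compares the sampling metric with a cubical metric. They outlined a strategy for eliminating $\lambda$ \cite[Rem 5.8]{FW}, asked whether $\lambda$ can always be brought close to $1$ by changing the cubulation \cite[Question 7.9]{FW}, and asked how the optimal density for a surface group depends on the metric \cite[Problem 7.1]{FW}.

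We show that the second transition, unlike the first, is not universal. For every nonelementary hyperbolic group, a change of generating set moves it arbitrarily close to density $0$.

\subsection{Main result}
Let $G$ be a nonelementary hyperbolic group. A \emph{geometric action} of $G$ is a proper cocompact isometric action on a proper geodesic space $\Upsilon$. Fix a basepoint $o$, write $\|g\|_\Upsilon=\dist(o,go)$, and let $b$ be the growth exponent of the action. Let $\GG(\ell)$ be the set of nontrivial conjugacy classes of translation length at most $\ell$. As in \cite{FW}, a \emph{random quotient at density $d$} is obtained by killing $\lfloor e^{db\ell}\rfloor$ classes, drawn independently and uniformly from $\GG(\ell)$. An event holds \emph{with overwhelming probability} if its probability tends to $1$ as $\ell\to\infty$.

Define $\tau(\Upsilon)$ to be the infimum of the densities at which the random quotient has property (T) with overwhelming probability. Since property (T) passes to quotients, it holds at every density above $\tau(\Upsilon)$.

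Two geometric actions are \emph{$\lambda$--comparable} if there are positive constants $\lambda_1,\lambda_2,C$ with $\lambda_1\lambda_2=\lambda$ such that
\begin{equation}\label{Eqn:Comparable}
\tfrac1{\lambda_1}\|g\|_{\Upsilon'}-C\;\le\;\|g\|_{\Upsilon}\;\le\;\lambda_2\|g\|_{\Upsilon'}+C
\qquad\text{for all } g\in G.
\end{equation}
This is the restriction to an orbit of the notion of equivariant $\lambda$--quasiisometry in \cite{FW}. The infimum of $\log\lambda$ is the distance between the two actions in Reyes's space of metric structures \cite{Rey}.

\begin{thm}\label{Thm:Main}
Let $G$ be a nonelementary hyperbolic group acting geometrically on $\Upsilon_0$, and let $\lambda>1$. Then $G$ has a finite generating set $S$ such that $\Cay(G,S)$ is $\lambda$--comparable to $\Upsilon_0$ and
\[
\tau(\Cay(G,S))\;<\;\frac{1}{2\lceil\sqrt\lambda\,\rceil}.
\]
Moreover, for some $\kappa>1$, the same bound holds for every geometric action that is $\kappa$--comparable to $\Cay(G,S)$.
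\end{thm}

Taking $\lambda$ large gives the following.

\begin{cor}\label{Cor:Low}
Let $G$ be a nonelementary torsion-free hyperbolic group, and let $\epsilon>0$. Then $G$ has a word metric such that at every density $d\in(\epsilon,\frac12)$, with overwhelming probability, the random quotient is infinite and has property (T). In particular, it does not act properly on any CAT(0) cube complex.
\end{cor}

Thus the optimal density in \cite[Problem 7.1]{FW} has infimum $0$ over all metrics, and the dependence on $\lambda$ in \cite[Thm 1.3]{FW} cannot be eliminated (see Remark~\ref{Rem:Axes}). Taking $\lambda$ close to $1$ shows that the value $\frac14$ from Gromov's model is atypical.

\begin{cor}\label{Cor:Generic}
For every nonelementary hyperbolic group, $\tau<\frac14$ on an open dense set of geometric actions.
\end{cor}

\subsection{Optimality of the exponent}
The square root in Theorem~\ref{Thm:Main} cannot be replaced by a higher power of $\lambda$.

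\begin{thm}\label{Thm:Free}
Let $F$ be a nonabelian free group of finite rank, acting geometrically on a space $\Upsilon$ that is $\lambda$--comparable to the Cayley tree of a basis. Then at every density $d<1/(320\sqrt\lambda)$, with overwhelming probability, the random quotient does not have property (T).
\end{thm}

Hence, for $\lambda>1$, the infimum of $\tau$ over all actions that are $\lambda$--comparable to the tree lies between $1/(320\sqrt\lambda)$ and $1/(2\sqrt\lambda)$. For comparison, \cite[Thm 1.3]{FW} cubulates these quotients below density $1/(40\lambda+1)$, provided that nontrivial elements have axes. We do not determine where between the orders $1/\lambda$ and $1/\sqrt\lambda$ cubulation ends.

\subsection{Distance to cubical metrics}
Brody and Reyes \cite{BR} proved that the hyperbolic metrics of closed surfaces, of closed $3$--manifolds, and of closed arithmetic manifolds of simplest type are limits of cubical metrics. Our construction shows that the corresponding statement for arbitrary metrics, \cite[Question 7.9]{FW}, fails for every nonelementary cubulated hyperbolic group.

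\begin{thm}\label{Thm:Cubical}
Let $G$ be a nonelementary hyperbolic group acting geometrically on $\Upsilon_0$, and let $1<\lambda'<\lambda$. Then some Cayley graph of $G$ is $\lambda$--comparable to $\Upsilon_0$, but is not $\lambda'$--comparable to any geometric action on a CAT(0) cube complex with its combinatorial metric.
\end{thm}

In other words, cubical metrics are nowhere dense, and there are word metrics arbitrarily far from all of them.

\subsection{Overview}
A quotient without property (T) carries a nonzero harmonic cocycle $c$ \cite{Sha00}. Along a random walk, $\|c\|^2$ grows linearly on average. At density $d$, the relators reproduce this average on subwords of relative length less than $2d$. This part of our argument is closest to Oppenheim's \cite{Opp26}, who combines harmonic cocycles with the expansion of graphs formed by adjacent subwords of relators. The idea of transferring a random walk to the relators goes back to Gromov and Silberman \cite{Gro03,Sil03}.

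The new step is to arrange two kinds of geodesics, both of almost maximal entropy, along which $\|c\|^2$ grows at very different rates for \emph{every} harmonic cocycle. The first kind is a product of nearly independent long blocks. In the second kind, consecutive blocks must be adjacent in a sparse expander. A cocycle cannot tell the two apart. But words of the second kind are much rarer, so we can shorten them by a factor close to $\lambda$ while barely changing the growth exponent. Many random relators then consist of one arc of the second kind and about $\frac1{2d}-1$ arcs of the first kind, all of relative length about $2d$. If $\sqrt\lambda>\frac1{2d}-1$, the cocycle violates the triangle inequality around these relators.

Section~\ref{Sec:Growth} collects standard facts about growth. Section~\ref{Sec:Cocycles} estimates cocycles along expander walks. Section~\ref{Sec:Metric} constructs the generating set and proves Theorem~\ref{Thm:Cubical}. Section~\ref{Sec:Generic} proves Theorem~\ref{Thm:Main} and its corollaries. Section~\ref{Sec:Free} proves Theorem~\ref{Thm:Free} from a non-probabilistic small-cancellation criterion. Section~\ref{Sec:Problems} lists some open problems.

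\section{Growth and sampling}\label{Sec:Growth}

The material in this section is standard. Throughout, $G$ is a nonelementary hyperbolic group acting geometrically on $\Upsilon$. Write $\|g\|=\|g\|_\Upsilon$, let $B(R)=\{g\in G:\|g\|\le R\}$, and let $(g\cdot h)$ be the Gromov product of $go$ and $ho$ at $o$.

\begin{thm}[Coornaert \cite{Coo93}, Coornaert--Knieper \cite{CK02}]\label{Thm:Growth}
There is a constant $C$ such that for all $R\ge0$ and all large $\ell$,
\[
C^{-1}e^{bR}\le|B(R)|\le Ce^{bR}
\qquad\text{and}\qquad
C^{-1}e^{b\ell}/\ell\le|\GG(\ell)|\le Ce^{b\ell}.
\]
\end{thm}

See also \cite[Thm 2.4]{FW}. The last inequality holds because, by cocompactness, each class in $\GG(\ell)$ meets $B(\ell+O(1))$.

\begin{lem}\label{Lem:Shadow}
For each $\epsilon>0$ there is $t$ such that for all $h\in G$ and $R\ge0$, at most $\epsilon|B(R)|$ elements $g\in B(R)$ satisfy $(g\cdot h)>t$.
\end{lem}

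\begin{proof}
If such a $g$ exists, then $t<R$, and $go$ lies within $R-t+O(1)$ of the point of $[o,ho]$ at distance $t$ from $o$. By cocompactness and Theorem~\ref{Thm:Growth}, there are $O(e^{b(R-t)})$ such elements.
\end{proof}

We also use the local-to-global principle for broken geodesics; see \cite[Chapter 5]{GH90}.

\begin{lem}\label{Lem:Broken}
For each $t$ there are $R_0$ and $L$ with the following property. Suppose that points $y_i\in\Upsilon$, $i\in\ZZ$, satisfy $\dist(y_i,y_{i+1})\ge R_0$ and $(y_{i-1}\cdot y_{i+1})_{y_i}\le t$. Then the concatenation of the geodesics $[y_i,y_{i+1}]$ is an $(L,L)$--quasigeodesic.
\end{lem}

The next lemma finds relators with a prescribed distribution inside a uniform sample.

\begin{lem}\label{Lem:Sample}
Let $\mu,\nu$ be probability measures on a finite set, with $\mu\ge\epsilon\nu$. A sequence of $K$ independent $\mu$--samples can be coupled with a sequence of independent $\nu$--samples so that, with probability at least $1-4/(\epsilon K)$, it contains the first $\lfloor\epsilon K/2\rfloor$ of the latter.
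\end{lem}

\begin{proof}
Write $\mu=\epsilon\nu+(1-\epsilon)\nu'$. To produce a $\mu$--sample, take the next unused $\nu$--sample with probability $\epsilon$, and otherwise sample from $\nu'$. Now apply Chebyshev's inequality.
\end{proof}

\begin{lem}\label{Lem:Infinite}
Suppose that $G$ is torsion-free and that $\|\cdot\|$ is the word length of a finite generating set. Then at every density $d<\frac12$, the random quotient is infinite with overwhelming probability.
\end{lem}

\begin{proof}
Fix $d'\in(d,\frac12)$. Ollivier's theorem states that the quotient of $G$ by $|B(R)|^{d'}$ independent uniform elements of $B(R)$ is nonelementary hyperbolic with probability tending to $1$; see \cite{Oll04} and \cite[Thm 38]{Oll05}. Choose an integer $R=\ell+O(1)$ such that each class in $\GG(\ell)$ has a representative in $B(R)$, and let $\nu$ be the uniform measure on a set of such representatives. By Theorem~\ref{Thm:Growth}, the uniform measure on $B(R)$ is at least $\nu/O(\ell)$. By Lemma~\ref{Lem:Sample}, our quotient surjects onto Ollivier's with overwhelming probability.
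\end{proof}

\section{Cocycles along expander walks}\label{Sec:Cocycles}

In this section, $G$ can be any finitely generated group.

\subsection{Harmonic cocycles}
A \emph{symmetric generating family} consists of a finite set $\Omega$ with an involution $x\mapsto\bar x$, and elements $s_x$ that generate $G$ and satisfy $s_{\bar x}=s_x^{-1}$. The \emph{value} of a word $x_1\cdots x_k$ in the alphabet $\Omega$ is $s_{x_1}\cdots s_{x_k}$. We give $\Omega$ the uniform probability measure.

Let $\pi$ be a unitary representation of $G$ on $\HH$. A \emph{cocycle} is a map $c\colon G\to\HH$ with $c(gh)=c(g)+\pi(g)c(h)$. In particular,
\begin{equation}\label{Eqn:Inverse}
\pi(g)^{-1}c(g)=-c(g^{-1})
\qquad\text{and}\qquad
\|c(gh)\|=\|c(h)-c(g^{-1})\|.
\end{equation}
The \emph{energy} of $c$ is $\en(c)=\EE_x\|c(s_x)\|^2$, and $c$ is \emph{harmonic} if $\EE_x\,c(s_x)=0$. The cocycles form a Hilbert space with norm $\en^{1/2}$. By \eqref{Eqn:Inverse} and symmetry, the harmonic cocycles are the orthogonal complement of the coboundaries $g\mapsto\pi(g)\xi-\xi$. Hence every cocycle $c$ is the sum of its \emph{harmonic part} $c_0$ and a limit of coboundaries.

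Shalom proved that a finitely generated group without property (T) has a cocycle that is not a limit of coboundaries \cite[Thm 6.1]{Sha00}. Taking the harmonic part gives:

\begin{thm}\label{Thm:Shalom}
If a quotient $\overline G$ of $G$ does not have property (T), then $G$ has a harmonic cocycle of energy $1$ that vanishes on the kernel of $G\to\overline G$.
\end{thm}

\subsection{The energy estimate}

\begin{defn}[Expander walks]
Let $0<\theta<\frac15$. A \emph{$\theta$--expander walk} on $\Omega$ is a Markov chain $x_1,x_2,\ldots$, with $x_1$ uniform, whose transition matrix $M$ is doubly stochastic and has norm at most $\theta$ on the functions of mean zero. We write $w_k=s_{x_1}\cdots s_{x_k}$.
\end{defn}

\begin{prop}\label{Prop:Energy}
Consider a $\theta$--expander walk and a cocycle $c$.
\begin{enumerate}[\:\:$(1)$]
\item If $c$ is harmonic, then for every $k$,
\[
(1-5\theta)\,k\,\en(c)\;\le\;\EE\|c(w_k)\|^2\;\le\;(1+5\theta)\,k\,\en(c).
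\]
\item In general, every limit point of $\frac1k\EE\|c(w_k)\|^2$ lies between $(1-5\theta)\en(c_0)$ and $(1+5\theta)\en(c_0)$.
\end{enumerate}
\end{prop}

Replacing independent samples by an expander walk is a classical idea \cite{AKS87}, and such walks are known to be pseudorandom for products in groups \cite{GV22,JMR25}. We need a version whose error is relative, uniform in $k$, and independent of any spectral gap of $\pi$.

Let $M$ act on $L^2(\Omega;\HH)$ by $Mf(x)=\sum_yM(x,y)f(y)$. Define a unitary operator by $Uf(x)=\pi(s_x)f(x)$, and put $T=UM$. Stationarity and the Markov property give
\[
\EE\big\langle\pi(w_{i+j-1})f(x_{i+j}),\,\pi(w_{i-1})f(x_i)\big\rangle=\langle T^jf,f\rangle .
\]
Therefore
\begin{equation}\label{Eqn:Expand}
\EE\Big\|\sum_{i=1}^k\pi(w_{i-1})f(x_i)\Big\|^2
=k\|f\|^2+2k\re\sum_{j=1}^{k-1}\Big(1-\frac jk\Big)\langle T^jf,f\rangle .
\end{equation}

\begin{lem}\label{Lem:Resolvent}
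If $f,g\in L^2(\Omega;\HH)$ have mean zero and $|z|<1$, then
\[
\Big|\sum_{j\ge0}z^j\langle T^jf,g\rangle\Big|\le\tfrac52\|f\|\,\|g\|.
\]
\end{lem}

\begin{proof}
Let $Q$ be the orthogonal projection onto the functions of mean zero, and let $h=(I-zT)^{-1}f$. Since $M$ fixes constants and commutes with $Q$,
\[
\|Th\|^2=\|Mh\|^2\le\|h\|^2-(1-\theta^2)\|Qh\|^2 .
\]
It follows that
\[
\|f\|\,\|Qh\|\ge\re\langle f,h\rangle\ge\|h\|^2-\|Th\|\,\|h\|
\ge\frac{\|h\|^2-\|Th\|^2}{2}\ge\frac{1-\theta^2}{2}\|Qh\|^2 .
\]
Thus $\|Qh\|\le\frac52\|f\|$. The sum in the statement equals $\langle h,g\rangle=\langle Qh,g\rangle$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Energy}]
We use Fej\'er's inequality: if $|\sum a_jz^j|\le B$ on the open unit disk, then $|\sum_{j<k}(1-j/k)a_j|\le B$. It holds because the Fej\'er kernel is a probability density.

Suppose that $c$ is harmonic, and put $f(x)=c(s_x)$. The left side of \eqref{Eqn:Expand} is then $\EE\|c(w_k)\|^2$. Both $f$ and $U^*f(x)=-c(s_{\bar x})$ have mean zero. Hence $g=M^*U^*f$ has mean zero, and $\|g\|\le\theta\|f\|$. By Lemma~\ref{Lem:Resolvent}, the function
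\[
\sum_{j\ge1}z^j\langle T^jf,f\rangle=z\sum_{j\ge0}z^j\langle T^jf,g\rangle
\]
is bounded by $\frac52\theta\,\en(c)$ on the disk. Fej\'er's inequality and \eqref{Eqn:Expand} give (1).

For (2), we average a forward and a backward expansion, as in \cite{NPSS06}. Let $v=\EE_x\,c(s_x)$ and $f(x)=c(s_x)-v$. By \eqref{Eqn:Inverse},
\[
2c(w_k)=\sum_{i=1}^k\pi(w_{i-1})f(x_i)-\sum_{i=1}^k\pi(w_i)f(\bar x_i)+v-\pi(w_k)v .
\]
By \eqref{Eqn:Expand}, Lemma~\ref{Lem:Resolvent} and Fej\'er's inequality, the first sum has mean square at most $5k\|f\|^2$. So does the second: after multiplication by $\pi(w_k)^{-1}$, it becomes a sum of the first kind for the $\theta$--expander walk $\bar x_k,\ldots,\bar x_1$. Hence every cocycle satisfies
\[
\big(\EE\|c(w_k)\|^2\big)^{1/2}\le(\sqrt{5k}+1)\,\en(c)^{1/2}.
\]
Coboundaries are bounded, and $c-c_0$ is a limit of coboundaries. So this inequality implies $\EE\|(c-c_0)(w_k)\|^2=o(k)$. Now apply (1) to $c_0$.
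\end{proof}

\section{Constructing the metric}\label{Sec:Metric}

\begin{conv}\label{Conv:Setup}
In this section, $G$ is a nonelementary hyperbolic group acting geometrically on $\Upsilon_0$. We rescale $\Upsilon_0$ to have growth exponent $1$, and the notations $\|g\|$, $B(R)$ and $(g\cdot h)$ refer to $\Upsilon_0$. We fix constants
\[
1<\rho<\lambda,\qquad 0<\theta<\tfrac15,\qquad 0<\eta<1 .
\]
We will choose a large integer $n$, and then a large integer $p$.
\end{conv}

\subsection{Blocks}
We first build a symmetric generating family in which cancellation is easy to avoid, by the usual device of attaching ping-pong elements to both ends of each generator.

Choose an integer $q$ with $1/(q-1)\le\theta$. Choose a finite generating set $A\ni1$, and $r$ with $A\subset B(r)$. By Theorem~\ref{Thm:Growth}, there is $\epsilon>0$ such that
\begin{equation}\label{Eqn:Epsilon}
3q\epsilon\,|A|\,|B(n)|<|B(n-r)|\qquad\text{for all } n\ge r.
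\end{equation}
In particular, $3q\epsilon<1$. Let $t$ be given by Lemma~\ref{Lem:Shadow} for this $\epsilon$, and let $R_0$ be given by Lemma~\ref{Lem:Broken} for this $t$. By Lemma~\ref{Lem:Shadow}, we can pick $f_1,\ldots,f_q$ one at a time from a large ball so that $\|f_i\|\ge R_0$, and $(f_i\cdot f_j)\le t$ for $i\ne j$. None of these choices depends on $n$. Now define
\[
V=\big\{g\in B(n):\ \|g\|\ge R_0,\ \text{ and } (g^{\pm1}\cdot f_i^{-1})\le t \text{ for all } i \text{ and both signs}\big\}.
\]
Then $V=V^{-1}$, and $|B(n)\smallsetminus V|\le3q\epsilon|B(n)|$ for large $n$. Hence $|V|$ lies between two positive constant multiples of $e^n$. Set
\[
\Omega=\{1,\ldots,q\}\times V\times\{1,\ldots,q\},\qquad
s_{(i,g,j)}=f_i\,g\,f_j^{-1},\qquad
\overline{(i,g,j)}=(j,g^{-1},i).
\]
Each $s_x$ has length at most $n'=n+2\max_i\|f_i\|$.

\begin{lem}
For large $n$, the elements $s_x$ form a symmetric generating family.
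\end{lem}

\begin{proof}
By \eqref{Eqn:Epsilon}, some $g\in B(n-r)$ satisfies $gA\subset V$. For each $a\in A$, we have $s_{(1,g,1)}^{-1}s_{(1,ga,1)}=f_1af_1^{-1}$. These elements generate $G$.
\end{proof}

\begin{defn}[Admissible words]
A word in $\Omega$ is \emph{admissible} if $i'\ne j$ whenever a letter $(i,g,j)$ is followed by a letter $(i',g',j')$. It is \emph{cyclically admissible} if this also holds when the last letter is regarded as followed by the first.
\end{defn}

Any two admissible words can be joined into one by inserting a single letter. Likewise, appending a single letter makes an admissible word cyclically admissible.

\begin{lem}\label{Lem:Multiplicity}
There is a constant $C_0$, independent of $n$, with the following property. For each $k\ge1$, a conjugacy class of $G$ contains the values of at most $k(C_0n)^{k+1}$ cyclically admissible words with $k$ letters. These values have infinite order.
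\end{lem}

\begin{proof}
Let $u$ be cyclically admissible. Reading $u$ periodically from $o$ in both directions, with three geodesic segments for each letter, gives a bi-infinite broken geodesic $P(u)$. The Gromov products at its corners have the forms $(f_i^{-1}\cdot g)$, $(g^{-1}\cdot f_j^{-1})$, and $(f_j\cdot f_{i'})$ with $j\ne i'$. All are at most $t$. By Lemma~\ref{Lem:Broken}, $P(u)$ is a quasigeodesic with constants independent of $n$ and $k$. In particular, the value $\gamma$ of $u$ has infinite order.

Fix $u$. Let $u'$ be another cyclically admissible word with $k$ letters, with value $h^{-1}\gamma h$. Both $P(u)$ and $hP(u')$ are at finite Hausdorff distance from $\langle\gamma\rangle o$. By the Morse lemma, they are within Hausdorff distance $R_1$ of each other, where $R_1$ is independent of $n$ and $k$.

Let $h_i$ be the product of $h$ with the value of the first $i$ letters of $u'$. After multiplying $h$ by a power of $\gamma$, we may assume that $h_0o$ is within $R_1$ of a fixed period of $P(u)$. This leaves $O(kn)$ possibilities for $h_0$. Given $h_{i-1}$, the point $h_io$ is within $n'$ of $h_{i-1}o$ and within $R_1$ of $P(u)$. This leaves $O(n)$ possibilities for $h_i$. Finally, $h_{i-1}^{-1}h_i$ determines the $i$th letter of $u'$ up to $q^2$ choices.
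\end{proof}

\subsection{Full and thin walks}
Fix any bijection between $V$ and the cyclic group $\ZZ/|V|$. For a nonempty subset $D\subset\ZZ/|V|$, consider the walk on $\Omega$ that starts at a uniform letter, and moves from $(i,g,j)$ to a letter $(i',g',j')$ chosen uniformly subject to
\[
i'\ne j\qquad\text{and}\qquad g'-g\in D \quad\text{in } \ZZ/|V|.
\]
Its trajectories are admissible words. Its transition matrix is the tensor product of two doubly stochastic matrices. The first acts on the pairs $(i,j)$, and has norm $1/(q-1)$ on functions of mean zero. The second is convolution by the uniform measure on $D$. Hence the walk is a $\theta$--expander walk, provided that
\begin{equation}\label{Eqn:Bias}
\big|\EE_{y\in D}\,\chi(y)\big|\le\theta
\qquad\text{for every nontrivial character } \chi \text{ of } \ZZ/|V|.
\end{equation}

Condition \eqref{Eqn:Bias} holds for $D=\ZZ/|V|$. For a uniformly random subset of size $\Delta=\lceil e^{n/\rho}\rceil$, it fails with probability at most $4|V|e^{-\Delta\theta^2/8}$, by Hoeffding's inequality for sampling without replacement \cite{Hoe63}. This probability is less than $1$ for large $n$.

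\begin{defn}
The \emph{full walk} is the walk with $D=\ZZ/|V|$, and its \emph{weight} is $h=n$. The \emph{thin walk} is the walk defined by a fixed set $D$ of size $\Delta$ satisfying \eqref{Eqn:Bias}, and its \emph{weight} is $h=n/\rho$. Their trajectories are called \emph{full words} and \emph{thin words}.
\end{defn}

Now fix $n$ so large that all of the above holds, that $n'\le(1+\eta)n$, and that both walks satisfy $C_0n\,e^{(1-\eta)h}\le|D|\le q^{-2}e^{(1+\eta)h}$. The next lemma is then immediate.

\begin{lem}\label{Lem:Entropy}
The walk of weight $h$ has at most $|\Omega|\,e^{(1+\eta)hk}$ trajectories with $k$ letters. Each has probability at most $(C_0n)^{-k}e^{-(1-\eta)hk}$. \qed
\end{lem}

\subsection{The generating set}
For an integer $p$, let $p'=\lfloor\rho p\rfloor$. Let $S$ consist of the ball $B(pn')$, together with the values of all thin words with at most $p'$ letters, and their inverses. Write $|g|_S$ for the word length. If $w$ is the value of a word with $k$ letters, then
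\begin{equation}\label{Eqn:SLength}
|w|_S\le\frac kp+1\ \text{ in all cases,}\qquad
|w|_S\le\frac k{p'}+1\ \text{ if the word is thin.}
\end{equation}

\begin{lem}\label{Lem:S}
For large $p$, the graph $\Cay(G,S)$ is $\lambda$--comparable to $\Upsilon_0$. Furthermore, $\log|S|\le(1+\eta)^2pn$ and $p'\ge\rho p/(1+\eta)$.
\end{lem}

\begin{proof}
Each element of $S$ has length at most $\rho pn'$, so $\|g\|\le\rho pn'|g|_S$. Suppose that the orbit $Go$ is $R_2$--dense in $\Upsilon_0$. Subdividing $[o,go]$ gives $|g|_S\le\|g\|/(pn'-2R_2)+1$. Thus the two actions are comparable with constant $\rho pn'/(pn'-2R_2)$, which tends to $\rho<\lambda$ as $p\to\infty$. By Theorem~\ref{Thm:Growth} and Lemma~\ref{Lem:Entropy}, we have $|S|=O(p\,e^{(1+\eta)pn})$. The last assertion is clear.
\end{proof}

Fix such a $p$. The following lemma says that in the new metric, and in all nearby metrics, both walks have almost the greatest possible entropy per unit length.

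\begin{lem}\label{Lem:Length}
Let $\Upsilon$ be a geometric action that is $(1+\eta)$--comparable to $\Cay(G,S)$, with growth exponent $b$. If $w$ is the value of a $k$--letter trajectory of the walk of weight $h$, then
\[
b\,\|w\|_\Upsilon\le(1+\eta)^4hk+O(1),
\]
where the error is independent of $k$ and $w$.
\end{lem}

\begin{proof}
Apply \eqref{Eqn:Comparable} with $\Upsilon'=\Cay(G,S)$. The left inequality gives $b\le\lambda_1\log|S|$. The right inequality then gives
\[
b\|w\|_\Upsilon\le(1+\eta)\log|S|\cdot|w|_S+O(1)\le(1+\eta)^3pn\,|w|_S+O(1).
\]
Now use \eqref{Eqn:SLength} and the bound on $p'$ in Lemma~\ref{Lem:S}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Cubical}]
Choose $\rho\in(\lambda',\lambda)$, and then $\theta$ and $\eta$ so small that
\begin{equation}\label{Eqn:CubicalChoice}
\rho\cdot\frac{1-5\theta}{1+5\theta}\cdot\frac{1-\eta}{(1+\eta)^3}>\lambda'.
\end{equation}
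Construct $S$ as above. Suppose that $G$ acts on a CAT(0) cube complex, and let $\psi(g)$ be the combinatorial displacement of a base vertex. The action on halfspaces gives a cocycle $c$ with $\psi=\|c\|^2$; see \cite{NR98}. Suppose for a contradiction that
\[
\psi(g)/\lambda_1-C\le|g|_S\le\lambda_2\psi(g)+C,\qquad\text{where } \lambda_1\lambda_2=\lambda'.
\]
Applying Proposition~\ref{Prop:Energy}(2) and \eqref{Eqn:SLength} to the thin walk gives $(1-5\theta)\en(c_0)\le\lambda_1/p'$.

Next, consider the full walk. An admissible word becomes cyclically admissible after one letter is appended. So Lemmas~\ref{Lem:Multiplicity} and~\ref{Lem:Entropy} show that $w_k$ takes any given value with probability $O(k\,e^{-(1-\eta)nk})$. Since $1\in S$, at most $|S|^R$ elements have word length at most $R$. Hence
\[
\frac{1-\eta}{(1+\eta)^2p}\le\frac{(1-\eta)n}{\log|S|}\le\liminf_{k\to\infty}\frac{\EE|w_k|_S}{k}\le\lambda_2(1+5\theta)\en(c_0).
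\]
Since $p'/p\ge\rho/(1+\eta)$, the two bounds on $\en(c_0)$ contradict \eqref{Eqn:CubicalChoice}.
\end{proof}

\section{Controlling cocycles in generic quotients}\label{Sec:Generic}

The cocycle in Theorem~\ref{Thm:Shalom} depends on the relators. We therefore need a law of large numbers that holds for all cocycles at once.

\begin{lem}\label{Lem:Uniform}
Let $(y,z)$ be a random element of a product $Y\times Z$ of finite sets, and let $(y_1,z_1),\ldots,(y_K,z_K)$ be independent copies. For $\epsilon>0$, the following holds with probability at least $1-2^{|Y|+|Z|+1}e^{-K\epsilon^2/2}$. For every Hilbert space $\HH$, every $L$, and all maps $f\colon Y\to\HH$ and $g\colon Z\to\HH$ bounded in norm by $L$,
\[
\Big|\frac1K\sum_{j=1}^K\|f(y_j)-g(z_j)\|^2-\EE\|f(y)-g(z)\|^2\Big|\le6\epsilon L^2 .
\]
\end{lem}

\begin{proof}
Let $\sigma$ be the empirical distribution minus the law of $(y,z)$. By Hoeffding's inequality and a union bound, with the stated probability we have
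\[
\Big|\sum_{Y\times Z}\sigma(y,z)\phi(y)\psi(z)\Big|\le\epsilon
\]
for all functions $\phi,\psi$ with values in $\{\pm1\}$. By convexity, the same holds for values in $[-1,1]$. Expand $\|f-g\|^2=\|f\|^2+\|g\|^2-2\re\langle f,g\rangle$. Each of the first two terms contributes at most $\epsilon L^2$. Grothendieck's inequality \cite{Pis12} says that replacing the signs by vectors in the unit ball of a real Hilbert space increases the supremum by a factor less than $2$. So the third term contributes at most $4\epsilon L^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Let $m=\lceil\sqrt\lambda\,\rceil-1$, so that $1\le m<\sqrt\lambda$. Choose $\rho\in(m^2,\lambda)$. Choose $\beta>0$ and $\theta\in(0,\frac15)$ so small that $\alpha=(1-\beta)/(m+1)$ satisfies $\beta\le\alpha$ and
\begin{equation}\label{Eqn:Choice}
\sqrt{1-5\theta}\,\sqrt{\rho\alpha}\;>\;\sqrt{1+5\theta}\,\big(m\sqrt\alpha+\sqrt\beta\big).
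\end{equation}
Finally, choose $\eta>0$ so small that
\[
d=\frac\alpha2+8\eta<\frac1{2(m+1)} .
\]
Construct $\Omega$ and $S$ as in Section~\ref{Sec:Metric}, and set $\kappa=1+\eta$. By Lemma~\ref{Lem:S}, $\Cay(G,S)$ is $\lambda$--comparable to $\Upsilon_0$. Let $\Upsilon$ be $\kappa$--comparable to $\Cay(G,S)$, with growth exponent $b$. We will prove that $\tau(\Upsilon)\le d$. From now on, implied constants may depend on everything fixed so far, but not on $\ell$.

\smallskip
\emph{Step 1: a distribution on relators.}
Put $W=b\ell/(1+\eta)^5$, and define
\[
k_0=\Big\lfloor\frac{\rho\alpha W}{2n}\Big\rfloor,\qquad
k_1=\cdots=k_m=\Big\lfloor\frac{\alpha W}{2n}\Big\rfloor,\qquad
k_{m+1}=\Big\lfloor\frac{\beta W}{2n}\Big\rfloor .
\]
Let $u_0$ be a trajectory of the thin walk with $2k_0$ letters. For $1\le i\le m+1$, let $u_i$ be a trajectory of the full walk with $2k_i$ letters. Take these trajectories to be independent, and let $h_i$ be the weight of the walk producing $u_i$. Then $2k_ih_i\le\alpha W$ for each $i$, and $\sum_i2k_ih_i=W-O(1)$.

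By a fixed rule, insert letters $a_0,\ldots,a_{m+1}$ so that
\[
r=u_0\,a_0\,u_1\,a_1\cdots u_{m+1}\,a_{m+1}
\]
is cyclically admissible. We use the same symbol for a word and its value. Let $\nu$ be the law of the conjugacy class of $r$.

By Lemma~\ref{Lem:Length}, $b\|r\|_\Upsilon\le(1+\eta)^4W+O(1)$, which is at most $b\ell$ for large $\ell$. Since $r$ has infinite order, $\nu$ is supported on $\GG(\ell)$. By Lemmas~\ref{Lem:Multiplicity} and~\ref{Lem:Entropy}, each class has $\nu$--measure at most
\[
O(\ell)\,e^{-(1-\eta)W}\le O(\ell)\,e^{-(1-6\eta)b\ell}.
\]
By Theorem~\ref{Thm:Growth}, the uniform measure on $\GG(\ell)$ is therefore at least $e^{-7\eta b\ell}\nu$ for large $\ell$. Now apply Lemma~\ref{Lem:Sample}. With overwhelming probability, the relators of the random quotient $\overline G$ at density $d$ include the classes of $K$ independent copies $r^1,\ldots,r^K$ of $r$, where
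\[
K=\big\lceil\tfrac13e^{(\alpha/2+\eta)b\ell}\big\rceil .
\]
Write $u_i^j$ for the copy of $u_i$ in $r^j$.

\smallskip
\emph{Step 2: the relators detect the energy.}
Fix $i$, and split $u_i=yz$ into two halves with $k_i$ letters each. By Lemma~\ref{Lem:Entropy}, each half takes at most
\[
|\Omega|\,e^{(1+\eta)\alpha W/2}\le|\Omega|\,e^{\alpha b\ell/2}
\]
values. This is exponentially smaller than $K$. Hence the conclusion of Lemma~\ref{Lem:Uniform}, with $\epsilon=\ell^{-2}$, holds with overwhelming probability for all $m+2$ values of $i$.

Assume this, and let $c$ be any harmonic cocycle of $G$ with $\en(c)=1$. Then $\|c(s_x)\|\le|\Omega|^{1/2}$ for each $x$. So the maps $f(y)=c(y^{-1})$ and $g(z)=c(z)$ are bounded by $L=k_i|\Omega|^{1/2}=O(\ell)$. By \eqref{Eqn:Inverse}, $\|c(u_i)\|=\|f(y)-g(z)\|$. Therefore
\begin{equation}\label{Eqn:Empirical}
\frac1K\sum_{j=1}^K\|c(u_i^j)\|^2=\EE\|c(u_i)\|^2+O(1),
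\end{equation}
uniformly in $c$. By Proposition~\ref{Prop:Energy}(1), the expectation lies between $2k_i(1-5\theta)$ and $2k_i(1+5\theta)$.

\smallskip
\emph{Step 3: the triangle inequality.}
Suppose that the events of Steps 1 and 2 occur, but $\overline G$ does not have property (T). By Theorem~\ref{Thm:Shalom}, some harmonic cocycle $c$ of energy $1$ vanishes on every $r^j$. The cocycle identity then gives
\[
\|c(u_0^j)\|\le\sum_{i=1}^{m+1}\|c(u_i^j)\|+(m+2)|\Omega|^{1/2}\qquad\text{for all } j.
\]
Take the root mean square over $j$. Minkowski's inequality and \eqref{Eqn:Empirical} yield
\[
\sqrt{2k_0(1-5\theta)}\le\sum_{i=1}^{m+1}\sqrt{2k_i(1+5\theta)}+O(1).
\]
After division by $\sqrt{W/n}$, this contradicts \eqref{Eqn:Choice} for large $\ell$. Hence $\overline G$ has property (T) with overwhelming probability.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{Cor:Low} and~\ref{Cor:Generic}]
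For Corollary~\ref{Cor:Low}, apply Theorem~\ref{Thm:Main} with $\lambda>\max\{1,\epsilon^{-2}\}$, and use Lemma~\ref{Lem:Infinite}. A group with property (T) has bounded orbits on every CAT(0) cube complex \cite{NR98}, so an infinite one cannot act properly. For Corollary~\ref{Cor:Generic}, let $\lambda$ tend to $1$ in Theorem~\ref{Thm:Main}. This shows that every geometric action is a limit of interior points of the set $\{\tau<\frac14\}$.
\end{proof}

\begin{rem}
The law of the element $r$ is supported on the ball of radius $\ell$, and its atoms are no larger than those of $\nu$. Thus the proof applies unchanged when the relators are uniform elements of the ball, as in \cite[Thm 38]{Oll05}.
\end{rem}

\begin{rem}\label{Rem:Axes}
In \cite[Thm 1.3]{FW}, nontrivial elements are required to have geodesic axes in $\Upsilon$. This can be arranged in Corollary~\ref{Cor:Low} by taking $\Upsilon$ to be the injective hull of $(G,|\cdot|_S)$. The action on this space is geometric, and $G$ embeds isometrically as an orbit \cite{Lan13}. Elements of infinite order have axes \cite{DL16}. Both Theorem~\ref{Thm:Main} and Lemma~\ref{Lem:Infinite} apply to $\Upsilon$. So the strengthening proposed in \cite[Rem 5.8]{FW}, which would cubulate random quotients of free and surface groups below density $\frac1{41}$ in every such metric, does not hold.
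\end{rem}

\section{Quotients of free groups}\label{Sec:Free}

This section proves Theorem~\ref{Thm:Free}. Wise's walls \cite{Wis04} match each edge of a relator with one distant edge, so an arc of length $N$ must be balanced by distant arcs of total length $N$. We match each edge with many distant edges, and use complex coefficients. An arc of length $N$ then contributes a vector of norm $\sqrt N$, and these vectors only need to form a closed polygon.

\subsection{A square-root small-cancellation criterion}
Fix a basis of $F$ and a basis element $a$. Consider a finite list of cyclically reduced relators, each regarded as a labeled circle. A \emph{piece} is a word that can be read from two different oriented starting positions on these circles. A word is \emph{small} if it is a piece, or a power of $a$ that can be read on one of the circles. Subwords of small words are small. An \emph{axis} is a lift to the Cayley tree of the universal cover of one of the circles. Two different axes intersect in a path labeled by a piece, if at all.

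We use Greendlinger's lemma in the following form, which follows from \cite[Thm 9.4]{MW02}. Suppose that no circle is a concatenation of five or fewer pieces. Then every nonempty reduced word that is trivial in the quotient has a subword $u$ such that $uv$ is the label of one of the circles, where $v$ is a concatenation of at most three pieces.

\begin{prop}\label{Prop:Criterion}
Let $k\ge3$. Suppose that each relator circle is divided into $2k$ arcs, alternately called even and odd. Write $n_J$ for the number of edges in an arc $J$. Assume that:
\begin{enumerate}[\:\:$(1)$]
\item No arc is a concatenation of five or fewer small words.
\item Each arc $J$ satisfies $\sqrt{n_J}\le\sum\sqrt{n_{J'}}$, where $J'$ runs over the other arcs of the same circle and the same parity.
\end{enumerate}
Then the quotient $\overline F$ has an unbounded cocycle, hence does not have property (T).
\end{prop}

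\begin{proof}
By (1), no circle is a concatenation of five or fewer small words. So Greendlinger's lemma applies, and it shows that $a$ has infinite order in $\overline F$. By (2), there are complex numbers $\zeta_J$ of modulus $1$ such that
\begin{equation}\label{Eqn:Polygon}
\sum_J\zeta_J\sqrt{n_J}=0,
\end{equation}
whenever $J$ runs over the arcs of one circle with one parity.

Let $E$ be the set of edges of the Cayley graph of $\overline F$, each oriented by its basis element. Let $Z=E\times[0,1)$, with Lebesgue measure on each fiber. A \emph{face} $\Phi$ is a lift of a relator circle to the Cayley graph. For an arc $J$ of this circle and $t\in[0,1)$, let $e$ be the image under $\Phi$ of the $(\lfloor n_Jt\rfloor+1)$st edge of $J$, and set
\[
z_{\Phi,J}(t)=\big(e,\ n_Jt-\lfloor n_Jt\rfloor\big)\in Z .
\]
Let $\varepsilon_J(t)=\pm1$ record the direction in which $\Phi$ traverses $e$.

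Form a bipartite graph whose vertices are the points of $Z$ and the triples $(\Phi,\text{parity},t)$. For each arc $J$ of the given parity, join the triple to $z_{\Phi,J}(t)$ by a \emph{link}. Call the components of this graph \emph{leaves}.

\smallskip
\emph{Claim. If a nontrivial path of links without backtracking joins points over edges with initial vertices $g$ and $g'$, then $g^{-1}g'\notin\langle a\rangle$.}
\smallskip

Let the path visit points $z_0,\ldots,z_j$ of $Z$, over edges $e_0,\ldots,e_j$. The two links between $z_{i-1}$ and $z_i$ specify two edges of one relator circle, in different arcs of the same parity. One of the two routes between these edges lies in at most $k+1$ consecutive arcs, and it contains an entire arc. Lift these routes successively to the Cayley tree. We obtain lifts $\tilde e_0,\ldots,\tilde e_j$, and axes $A_i$ containing $\tilde e_{i-1}$ and $\tilde e_i$. Let $P_i\subset A_i$ be the segment between the initial vertices of $\tilde e_{i-1}$ and $\tilde e_i$. A link at $z_i$ is determined by the edge of a relator circle that it specifies. Since the path does not backtrack, $A_i\ne A_{i+1}$.

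If the Claim fails, there is a segment $\sigma$, labeled by a power of $a$, such that $P_1\cdots P_j\sigma$ projects to a closed path in the Cayley graph of $\overline F$. The cancellation at each junction is a small word. By (1), what remains of $P_i$ after the cancellations at its two ends is a nontrivial segment $P_i'$ that is not small. So the reduced form of our path is a nontrivial segment $P_1'\cdots P_j'\sigma'$, where $\sigma'\subset\sigma$.

By Greendlinger's lemma, this segment has a subsegment $U$ on an axis $A$, such that $U$ and three pieces make up the circle of $A$. If $A\ne A_i$, then $U\cap P_i'$ is a piece, so $U$ does not contain $P_i'$. Also, $U\cap\sigma'$ is small. Since consecutive axes differ, it follows that $U$ consists of at most one subsegment of some $P_i$ with $A_i=A$, and at most two small words. Thus, outside at most $k+1$ consecutive arcs, the circle of $A$ is a concatenation of at most five small words. As $k+1<2k$, this contradicts (1) and proves the Claim.

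\smallskip
By the Claim, each leaf is a tree that meets each fiber of $Z$ at most once. Call a Borel function $\phi\colon Z\to\mathbb C$ \emph{compatible} if, for each triple $(\Phi,\text{parity},t)$, the number
\begin{equation}\label{Eqn:Compatible}
\varepsilon_J(t)\,\zeta_J\sqrt{n_J}\;\phi(z_{\Phi,J}(t))
\end{equation}
is the same for all arcs $J$ of that parity. Since leaves are trees, the solutions of these equations on a single leaf form a one-dimensional space, and a nonzero solution vanishes nowhere on the leaf.

A \emph{transversal} is a Borel subset of $Z$ that meets each leaf exactly once. To construct one, enumerate $E$, and select from each leaf its point over the earliest possible edge. In particular, each fiber is contained in a transversal.

The map $z_{\Phi,J}$ stretches Lebesgue measure by the factor $n_J$. By \eqref{Eqn:Compatible}, the measure $|\phi|^2dz$ of a compatible function is therefore preserved by the maps $z_{\Phi,J}(t)\mapsto z_{\Phi,J'}(t)$, for $J$ and $J'$ of the same parity. The natural bijection between two transversals is a countable union of restrictions of compositions of these maps. Hence the integral of $|\phi|^2$ over a transversal does not depend on the transversal. This integral defines a Hilbert space $\HH$ of compatible functions, on which $\overline F$ acts unitarily by translation.

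For $e\in E$, let $\phi_e$ be the compatible function that equals $1$ on the fiber over $e$, and vanishes on the leaves that miss this fiber. Then $\phi_e$ is a unit vector, and $e\mapsto\phi_e$ is equivariant.

We check that the signed sum of the $\phi_e$ around a face $\Phi$ vanishes. Fix a leaf and a nonzero solution $\phi$ on it. If the leaf meets the fiber over $e$ at $z$, then $\phi_e=\phi/\phi(z)$ on the leaf. So the terms that are nonzero on the leaf fall into groups, one for each triple $(\Phi,\text{parity},t)$ in the leaf. If $\xi$ is the common value of \eqref{Eqn:Compatible} for this triple, the sum of the group is
\[
\sum_J\varepsilon_J(t)\frac{\phi}{\phi(z_{\Phi,J}(t))}=\frac\phi\xi\sum_J\zeta_J\sqrt{n_J}=0,
\]
by \eqref{Eqn:Polygon}. Consequently, the signed sum of the $\phi_e$ along a path from $1$ to $g$ depends only on $g$, and defines a cocycle $c$ of $\overline F$.

By the Claim, the functions $\phi_e$ for the edges of the line through $1,a,a^2,\ldots$ have disjoint supports. Hence $\|c(a^j)\|^2=j$ for all $j\ge1$. All cocycles of a group with property (T) are bounded \cite[Thm 2.12.4]{BHV08}, so the proof is complete.
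\end{proof}

\subsection{Pieces of random relators}
Let $\Upsilon$ and $d$ be as in Theorem~\ref{Thm:Free}. Rescale $\Upsilon$ to have growth exponent $1$. Write $\|g\|=\|g\|_\Upsilon$, and call this the \emph{size} of $g$. Write $|g|$ for the length in the basis. By the Morse lemma and comparability, there are constants $C,\mu>0$ such that
\begin{gather}
\|u\|+\|v\|-C\le\|uv\|\le\|u\|+\|v\|\qquad\text{whenever $uv$ is reduced},\label{Eqn:Additive}\\
\mu|g|-C\le\|g\|\le\lambda\mu|g|+C.\label{Eqn:Tree}
\end{gather}
By \eqref{Eqn:Additive}, a cyclically reduced word $r$ has translation length at least $\|r\|-C$. Thus a class in $\GG(\ell)$ is a circle with $O(\ell)$ edges, whose label from any starting point has size at most $\ell+C$.

\begin{lem}\label{Lem:Pieces}
With overwhelming probability, every relator, read from any starting point, has size at least $\ell/2$, and every small word has size at most $D=4d\ell$.
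\end{lem}

\begin{proof}
There are at most $e^{d\ell}$ relators. By Theorem~\ref{Thm:Growth}, each equals a given class with probability $O(\ell e^{-\ell})$. Only $O(e^{\ell/2})$ words have size less than $\ell/2$, which proves the first assertion.

A word of size greater than $D$ has a prefix whose size exceeds $D$ by $O(1)$. It suffices to rule out small words $u$ of such a size. By \eqref{Eqn:Additive}, a given $u$ can be read on $O(e^{\ell-D})$ of the circles in $\GG(\ell)$. Hence it can be read on a random one with probability $O(\ell e^{-D})$. So the probability that some relator contains such a power of $a$, or that two different relators share such a word, is $O(\ell^3e^{2d\ell-D})$. This tends to $0$.

It remains to consider two occurrences of $u$ on one circle. We claim that the circle then contains disjoint occurrences of $v$ and $v^{\pm1}$, for some $v$ with $\|v\|\ge(D-C)/3$. If the occurrences of $u$ share no edge, take $v=u$. Otherwise, their union is a proper subarc of the circle, since its size is at most $2D+O(1)<\ell/2$. They have the same direction, because a nonempty reduced word is not its own inverse. Hence the union reads $x^ix'$ and $u=x^{i-1}x'$, where $i\ge2$ and $x'$ is a proper prefix of $x$. Take $v=x^{\lfloor i/2\rfloor}$. Then the circle contains $v^2$, and $u$ is a prefix of $v^3$, so $\|u\|\le3\|v\|+C$. This proves the claim.

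Such a circle reads $vyv^{\pm1}z$, where $2\|v\|+\|y\|+\|z\|\le\ell+O(1)$. There are $O(\ell^3e^{\ell-D/3})$ choices of $(v,y,z)$. So the probability that some relator has this form is $O(\ell^4e^{d\ell-D/3})$, which tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Free}]
Assume the conclusion of Lemma~\ref{Lem:Pieces}, and let $k=\lceil\sqrt\lambda\,\rceil+2\le4\sqrt\lambda$. By \eqref{Eqn:Additive}, each relator $r$ can be divided into $2k$ arcs of size $\|r\|/2k+O(1)$. Since $d<1/(320\sqrt\lambda)$, for large $\ell$ each arc has size at least
\[
\frac{\ell}{16\sqrt\lambda}-O(1)>20d\ell=5D .
\]
This gives hypothesis (1) of Proposition~\ref{Prop:Criterion}. By \eqref{Eqn:Tree}, any two arcs of one circle satisfy $n_J/n_{J'}\le\lambda+o(1)<(k-1)^2$. This gives hypothesis (2), and the theorem follows.
\end{proof}

\section{Problems}\label{Sec:Problems}

Consider the actions of a free group that are $\lambda$--comparable to the tree, for large $\lambda$. At densities between the orders $1/\lambda$ and $1/\sqrt\lambda$, Theorem~\ref{Thm:Free} provides an action of the quotient on a Hilbert space, but no walls.

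\begin{prob}
Are these quotients always cubulated? Or is there a metric on a free group with a range of densities where random quotients are not cubulated and do not have property (T)?
\end{prob}

\begin{prob}
Find the exact infimum of $\tau$ over these actions. Is it asymptotic to $1/(2\sqrt\lambda)$?
\end{prob}

Theorems~\ref{Thm:Main} and~\ref{Thm:Cubical} come from one construction, which suggests a general link between their conclusions.

\begin{prob}
For a free group or a surface group, express $\tau(\Upsilon)$ in terms of how well cubical metrics approximate $\Upsilon$ along families of geodesics of nearly maximal entropy.
\end{prob}

\end{document}
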